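\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\numberwithin{equation}{section}

\newcommand{\con}{\mathfrak{C}}
\newcommand{\bfrac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\tRe}{\operatorname{Re}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\title[Additive twists of $GL(3)$ coefficients]{Additive twists of $GL(3)$ Fourier coefficients without stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xiannan Li's bound for additively twisted sums of the coefficients of a varying $GL(3)$ Maass form. The argument also lowers the unconditional exponent of the conductor from $5/12$ to $3/8$, and does not require the form to be tempered.
\end{abstract}

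\maketitle

\section{Introduction}
The coefficients $a_n$ of a cuspidal $L$-function of degree at least two are not expected to correlate with any additive character. One therefore asks for estimates of
$$\sum_{n\leq N} a_n e(n\alpha), \qquad e(x)=e^{2\pi i x},$$
which hold for all real $\alpha$ at once. For the normalized coefficients of a holomorphic cusp form $f$, the classical answer is $O_f(N^{1/2}\log 2N)$; see Theorem 5.3 of \cite{Iw}.

In degree three, Miller \cite{Mi} obtained the bound $O_F(N^{3/4+\epsilon})$ for a fixed cusp form $F$. His proof approximates $\alpha$ by a fraction, applies the Voronoi formula of Miller and Schmid \cite{MS}, and estimates the resulting Kloosterman sums by Weil's bound. The dependence on $F$ was worked out by Xiaoqing Li and Young \cite{LY} for symmetric square lifts of Maass forms, and by Godber \cite{Gb} for lifts of holomorphic forms. Xiannan Li \cite{Li2} treated all tempered Maass forms. With $\con$ denoting the analytic conductor, he proved the bound $N^{3/4+\epsilon}\con^{D}$, with $D=1/4$ under the Ramanujan conjecture and $D=5/12$ without it.

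Most of the effort in \cite{LY}, \cite{Gb} and \cite{Li2} goes into pointwise bounds for the integral transform in the Voronoi formula. These come from stationary phase, followed by derivative tests in a number of separate ranges. Our purpose is to show that pointwise bounds can be dispensed with. One exact identity and one mean square estimate handle all ranges together.

Throughout, $F$ is a Hecke--Maass cusp form for $SL(3,\mathbb Z)$ whose Fourier coefficients $A(m,n)$ are normalized by $A(1,1)=1$. Its Langlands parameters are $\alpha_1,\alpha_2,\alpha_3$, and we put
$$\con=\prod_{j=1}^3(1+|\alpha_j|), \qquad \lambda=1+\max_j|\alpha_j|.$$
As $\alpha_1+\alpha_2+\alpha_3=0$, we have $\lambda^2/2\leq \con\leq\lambda^3$.

\begin{thm}\label{thm:main}
For all $N\geq 1$ and $\alpha\in\mathbb R$,
$$\sum_{n\leq N}A(1,n)e(n\alpha)\ll_\epsilon N^{3/4+\epsilon}K^{1/4}$$
holds with $K=\lambda^3$. If $F$ satisfies the Ramanujan conjecture at the finite places, it holds with $K=\con$. In particular, the sum is $\ll_\epsilon N^{3/4+\epsilon}\con^D$, with $D=1/4$ under that conjecture and $D=3/8$ in general.
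\end{thm}

\begin{rmk}\leavevmode
\begin{enumerate}
\item Since $3/8<5/12$, this contains the main theorem of \cite{Li2}. When the three parameters have comparable size, it gives $D=1/4$ unconditionally.\footnote{The bound $(N\lambda)^{3/4+\epsilon}$ is anticipated, without proof, in a commented-out passage of the arXiv source of \cite{LY}.} For symmetric square lifts, the unconditional exponent $1/3$ of \cite{LY}, which uses a fourth moment of the coefficients, remains better than ours.
\item We keep Miller's outline. The concentration of the dual sum in a short interval was discovered by Li and Young. We derive it from Lemma \ref{lem:diff}, which is a form of the Bessel differential equation for the Voronoi kernel; for that equation in any rank, see Qi \cite{Qi}.
\item We quote four results: the Voronoi formula, Weil's bound, the convexity bound for $L(s,F\times\tilde F)$, and the mean value theorem for Dirichlet polynomials. The first three are also used in \cite{Li2}.
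\end{enumerate}
\end{rmk}

As in the earlier papers, the work is done for a smoothed sum.

\begin{thm}\label{thm:smooth}
Let $K$ be as in Theorem \ref{thm:main} and let $N\geq 1/2$. Suppose that $w$ is smooth, vanishes outside $[N,2N]$, and satisfies $w^{(j)}\ll N^{-j}$ for $0\leq j\leq 4$. Then for all real $\alpha$,
$$S:=\sum_{n\geq 1}A(1,n)e(n\alpha)w(n)\ll N^{3/4+\epsilon}K^{1/4}.$$
The implied constant depends only on $\epsilon$ and on the constants in the hypothesis on $w$.
\end{thm}

Theorem \ref{thm:main} is recovered by the usual argument with the Dirichlet kernel. Fix a smooth $v$ supported in $[1,2]$ with $\sum_{j\in\mathbb Z}v(2^{-j/2}y)=1$ for $y>0$. Let
$$f(\beta)=\sum_M\sum_{n\geq 1}A(1,n)e(n\beta)v(n/M),$$
where $M$ runs over the powers of $\sqrt2$ in $[1/2,N]$. Theorem \ref{thm:smooth} gives $\sup|f|\ll N^{3/4+\epsilon}K^{1/4}$. For $1\leq n\leq N$ the $n$th Fourier coefficient of $f$ is $A(1,n)$, so
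$$\sum_{n\leq N}A(1,n)e(n\alpha)=\int_0^1f(\alpha+\beta)\sum_{n\leq N}e(-n\beta)\,d\beta\ll (\log 2N)\sup|f|.$$

\section{The basic setup}
The parameters of $F$ satisfy
\begin{equation}\label{eqn:unitary}
|\tRe\alpha_j|<\tfrac12, \qquad \{-\bar\alpha_1,-\bar\alpha_2,-\bar\alpha_3\}=\{\alpha_1,\alpha_2,\alpha_3\}\ \text{ as multisets}.
\end{equation}
This is immediate for tempered $F$, where the $\alpha_j$ are purely imaginary. In general it holds because the representation of $GL(3,\mathbb R)$ attached to $F$ is unitary and generic (cf.\ \S2 of \cite{Mi}). For $k=0,1$, set
$$g_k(z)=\pi^{1/2-z}\frac{\Gamma\bfrac{z+k}{2}}{\Gamma\bfrac{1-z+k}{2}},\qquad
\gamma_k(s)=\prod_{j=1}^3g_k(s+\alpha_j),\qquad
\gamma_\pm=\frac{\gamma_0\mp i\gamma_1}{2}.$$
By (\ref{eqn:unitary}), $\gamma_k$ is holomorphic for $\tRe s\geq 1/2$, and it has polynomial growth in vertical strips there. On $\tRe s=1/2$, the same conditions show that the gamma factors in its denominator are the complex conjugates of those in its numerator. Hence $|\gamma_k|=1$ on this line, and
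\begin{equation}\label{eqn:modulus}
|\gamma_\pm(\tfrac12+it)|\leq 1 \qquad (t\in\mathbb R).
\end{equation}

For $\phi\in C_c^\infty(0,\infty)$ and $x>0$, let $\tilde\phi(s)=\int_0^\infty\phi(y)y^{s-1}dy$ and
$$\cH_\pm\phi(x)=\frac1{2\pi i}\int_{(1/2)}\gamma_\pm(s)\tilde\phi(1-s)x^{-s}\,ds.$$
Let $q\geq1$, $a\bar a\equiv1\pmod q$ and $\psi\in C_c^\infty(0,\infty)$. The Voronoi formula (Theorem 1.18 of \cite{MS}; see also \cite{GL}) states that
\begin{multline}\label{eqn:voronoi}
\sum_{n\geq1}A(1,n)e\bfrac{an}{q}\psi(n)\\
=\sum_\pm\sum_{d|q}\frac{d}{q^2}\sum_{n\geq1}A(n,d)\,S(\bar a,\pm n;q/d)\,\cH_\pm\psi\bfrac{d^2n}{q^3}.
\end{multline}
(The transform called $\Psi_\pm(x)$ in \cite{LY} and \cite{Li2} equals $x\cH_\pm\psi(x)$.) Since $(\bar a,q)=1$, Weil's bound for the Kloosterman sums (Corollary 11.12 of \cite{IK}) gives
\begin{equation}\label{eqn:weil}
|S(\bar a,\pm n;q/d)|\leq\tau(q)(q/d)^{1/2},
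\end{equation}
where $\tau$ is the divisor function.

The coefficients satisfy $|A(n,d)|=|A(d,n)|$, and we measure them by
$$\rho(m)=\sum_{d^2n=m}|A(n,d)|^2.$$
For $\tRe s>1$ one has $\sum_m\rho(m)m^{-s}=L(s,F\times\tilde F)/\zeta(3s)$; see \S12.1 of \cite{Go}. The convexity bound $L(1+\epsilon,F\times\tilde F)\ll_\epsilon\con^\epsilon$ of Brumley \cite{Br} (see \cite{Li1} for all degrees) therefore yields
\begin{equation}\label{eqn:RS}
\sum_{m\geq1}\frac{\rho(m)}{m^{1+\epsilon}}\ll_\epsilon\con^\epsilon.
\end{equation}
Under the Ramanujan conjecture, $A(n,d)\ll_\epsilon(dn)^\epsilon$ and so $\rho(m)\ll_\epsilon m^\epsilon$, uniformly in $F$.

\subsection{A differential identity}
The Fourier transform turns differentiation into multiplication by the dual variable. For $\cH_\pm$ this role is played by an operator of order three. Write $\partial=y\frac{d}{dy}$ and
$$P(s)=\prod_{j=1}^3(s+\alpha_j)=s^3+\kappa s+\mu,$$
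so that $\kappa=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1$ and $\mu=\alpha_1\alpha_2\alpha_3$. By (\ref{eqn:unitary}), $\kappa$ is real. Clearly
\begin{equation}\label{eqn:kappa}
|\kappa|+|\mu|\leq\con,\qquad |\kappa|\leq3\lambda^2.
\end{equation}
Define
$$\cL\phi=\frac{P(\partial)\phi}{i(2\pi)^3y}=\frac1{i(2\pi)^3}\left(\frac{\partial^3\phi}{y}+\kappa\phi'+\frac{\mu\phi}{y}\right).$$

\begin{lemma}\label{lem:diff}
For $\phi\in C_c^\infty(0,\infty)$ we have $\cH_\pm(\cL\phi)(x)=\pm x\,\cH_\pm\phi(x)$.
\end{lemma}

\begin{proof}
The relation $\Gamma(z+1)=z\Gamma(z)$ gives
$$g_0(z+1)=-\frac{z}{2\pi}g_1(z),\qquad g_1(z+1)=\frac{z}{2\pi}g_0(z).$$
Consequently
$$\gamma_\pm(s+1)=\frac{P(s)}{(2\pi)^3}\cdot\frac{-\gamma_1(s)\mp i\gamma_0(s)}{2}=\pm\frac{P(s)}{i(2\pi)^3}\gamma_\pm(s).$$
The function $\tilde\phi$ is entire and decays rapidly in vertical strips, so we may move the contour defining $\cH_\pm\phi$ to $\tRe s=3/2$. Replacing $s$ by $s+1$, we get
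$$\pm x\,\cH_\pm\phi(x)=\frac1{2\pi i}\int_{(1/2)}\gamma_\pm(s)\frac{P(s)\tilde\phi(-s)}{i(2\pi)^3}x^{-s}\,ds.$$
Since $\widetilde{\partial\phi}(s)=-s\tilde\phi(s)$, the fraction in the integrand equals $\widetilde{\cL\phi}(1-s)$.
\end{proof}

\subsection{A mean square estimate}
The mean value theorem of Montgomery and Vaughan \cite{MV} gives
\begin{equation}\label{eqn:MV}
\int_{-U}^U\Big|\sum_{n\geq1}b_nn^{-it}\Big|^2dt\ll\sum_{n\geq1}(U+n)|b_n|^2
\end{equation}
for $U>0$ and $\sum|b_n|<\infty$, with an absolute implied constant.

\begin{lemma}\label{lem:mean}
Let $T\geq1$ and $\delta>0$. Suppose that $\phi$ is smooth and supported in $[N,2N]$, with $\phi\ll1$ and $\partial\phi\ll T$. If $\sum|c_n|n^{-1/2}<\infty$, then
$$\Big|\sum_{n\geq1}c_n\cH_\pm\phi(\delta n)\Big|^2\ll\frac N\delta\sum_{n\geq1}|c_n|^2\left(1+\frac Tn\right).$$
\end{lemma}

\begin{proof}
Put $B(t)=\sum c_nn^{-1/2-it}$. Insert the definition of $\cH_\pm$ and take the sum inside the integral. By (\ref{eqn:modulus}) and Cauchy's inequality, the left side is at most
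$$\frac1\delta\int_{-\infty}^\infty|\tilde\phi(\tfrac12-it)|^2\left(1+\frac{t^2}{T^2}\right)dt\ \int_{-\infty}^\infty\frac{|B(t)|^2}{1+t^2/T^2}\,dt.$$
Plancherel's theorem for the Mellin transform shows that the first integral is
$$\ll\int_0^\infty\left(|\phi(y)|^2+T^{-2}|\partial\phi(y)|^2\right)dy\ll N.$$
By (\ref{eqn:MV}), the second is
\[
\ll\sum_{j\geq0}4^{-j}\int_{-2^jT}^{2^jT}|B(t)|^2dt\ll\sum_{n\geq1}(T+n)\frac{|c_n|^2}{n}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:smooth}}
Take $0<\epsilon<1/4$, and note that $\con\leq K$ for either value of $K$. If $N<K$, then Cauchy's inequality and (\ref{eqn:RS}) already give
$$S\ll N^{1+\epsilon}K^\epsilon\leq N^{3/4+2\epsilon}K^{1/4}.$$
So assume that $N\geq K$, and put
$$Q=N^{1/2}K^{-1/6},\qquad Y=(NK)^{1/2}.$$
Then $1\leq Q\leq N/Q\leq Y\leq N$. Dirichlet's theorem provides coprime integers $a,q$ with
$$\alpha=\frac aq+\frac\theta{2\pi},\qquad 1\leq q\leq Q,\qquad|\theta|\leq\frac{2\pi}{qQ}.$$
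Thus $S$ is the left side of (\ref{eqn:voronoi}) for $\psi(y)=e^{i\theta y}w(y)$. With $T=1+|\theta|N$, we have $\partial^j\psi\ll T^j$ for $0\leq j\leq4$. Also $qT\ll N/Q$ and $(N/Q)^3=Q^3K=NY$, whence
\begin{equation}\label{eqn:sizes}
qT\ll Y,\qquad q^3(T^3+\con)\ll NY.
\end{equation}

\subsection{Localizing the dual sum}
When we apply $q^3\cL$ to $\psi$, differentiating the exponential in the term $\kappa\psi'$ contributes exactly $X\psi$, where $X$ is the real number
\begin{equation}\label{eqn:X}
X=\frac{q^3\theta\kappa}{(2\pi)^3}\ll Q\lambda^2.
\end{equation}
The point of the proof is that everything else is $O(Y)$. Accordingly, we define
\begin{align*}
\phi&=\psi+\frac iY\left(q^3\cL\psi-X\psi\right)\\
&=\psi+\frac{q^3}{(2\pi)^3Y}\left(\frac{\partial^3\psi}{y}+\kappa e^{i\theta y}w'+\frac{\mu\psi}{y}\right).
\end{align*}
By (\ref{eqn:kappa}), the last bracket is $\ll(T^3+\con)/N$, and its image under $\partial$ is $\ll T(T^3+\con)/N$. So (\ref{eqn:sizes}) gives $\phi\ll1$ and $\partial\phi\ll T$, and $\phi$ satisfies the hypotheses of Lemma \ref{lem:mean}. On the other hand, Lemma \ref{lem:diff} shows that for all $m>0$,
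\begin{equation}\label{eqn:key}
\cH_\pm\psi\bfrac m{q^3}=\frac{1}{1+i(\pm m-X)/Y}\,\cH_\pm\phi\bfrac m{q^3}.
\end{equation}

\subsection{Bounding the dual sum}
Let $S_{\pm,d}$ be the part of the right side of (\ref{eqn:voronoi}) belonging to one sign and one divisor $d$. By (\ref{eqn:key}), $S_{\pm,d}=\sum_nc_n\cH_\pm\phi(\delta n)$, where
$$\delta=\frac{d^2}{q^3},\qquad c_n=\frac d{q^2}\cdot\frac{A(n,d)S(\bar a,\pm n;q/d)}{1+i(\pm d^2n-X)/Y}.$$
Here $\sum|c_n|n^{-1/2}$ is finite, because $\sum_n|A(n,d)|n^{-3/2}$ converges by (\ref{eqn:RS}) and Cauchy's inequality. Lemma \ref{lem:mean} and (\ref{eqn:weil}) now give
$$|S_{\pm,d}|^2\ll\tau(q)^2N\sum_{n\geq1}\frac{|A(n,d)|^2}{1+(\pm d^2n-X)^2/Y^2}\left(\frac1d+\frac{dT}{d^2n}\right).$$
Write $m=d^2n$. We have $(\pm m-X)^2\geq(m-|X|)^2$, and $dT\ll Y$ by (\ref{eqn:sizes}). Adding up the $2\tau(q)$ terms $S_{\pm,d}$, we conclude that
\begin{equation}\label{eqn:Sbound}
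S\ll\tau(q)^2(N\cM)^{1/2},\qquad \cM=\sum_{m\geq1}\rho(m)W(m),
\end{equation}
where
$$W(m)=\frac{1+Y/m}{1+(m-|X|)^2/Y^2}.$$

\subsection{Conclusion}
Since $\tau(q)\ll N^\epsilon$ and $(NY)^{1/2}=N^{3/4}K^{1/4}$, it remains to check that $\cM\ll YN^{2\epsilon}$.

Suppose first that $K=\lambda^3$. Then $Q\lambda^2=Y$, so $X\ll Y$ by (\ref{eqn:X}). It follows that
$$W(m)\ll\frac{1+Y/m}{(1+m/Y)^2}=\frac{Y/m}{1+m/Y}\leq\bfrac Ym^{1+\epsilon},$$
and (\ref{eqn:RS}) gives $\cM\ll Y^{1+\epsilon}\con^\epsilon\leq YN^{2\epsilon}$.

Now suppose that the Ramanujan conjecture holds and $K=\con$, so that $\rho(m)\ll m^\epsilon$. For $m\leq Y$ we have $W(m)\leq2Y/m$, and these terms contribute $O(Y^{1+\epsilon})$. Group the terms $m>Y$ according to the integer $j\geq0$ for which
$$jY\leq\big|m-|X|\big|<(j+1)Y.$$
Each group has $O(Y)$ members, and they satisfy $W(m)\ll(1+j)^{-2}$. They also satisfy $m\ll N^2(1+j)$, as $X\ll Q\con\leq N^2$. Therefore
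$$\cM\ll Y^{1+\epsilon}+YN^{2\epsilon}\sum_{j\geq0}(1+j)^{\epsilon-2}\ll YN^{2\epsilon}.$$

In both cases (\ref{eqn:Sbound}) gives $S\ll N^{3/4+3\epsilon}K^{1/4}$. As $\epsilon$ is arbitrarily small, Theorem \ref{thm:smooth} follows. \qed

\end{document}
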